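\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{(Main Result)}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}

\title{Exact Packing and Supply Thinning:\\
Welfare Bounds for Stable Item Pricing with Budget-Additive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Item prices are \emph{stable} if all buyers can simultaneously receive
utility-maximizing bundles, with some items possibly left unsold. Feldman, Gravin
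and Lucier (2015) showed that stable prices achieve a constant fraction of the
optimal welfare for two budget-additive buyers, and asked whether the same is true
for any number of them. We show that it is not: there are budget-additive markets
with $m$ items in which every stable outcome loses a factor of
$\Omega((m/\log m)^{1/3})$.

We complement this with a $12\sqrt m$ upper bound, which is the first sublinear
guarantee for arbitrarily many budget-additive buyers. Both bounds extend to
valuations obtained by applying a concave function to an additive one, and they
yield a dichotomy. For every fixed continuous, nondecreasing, concave function,
either the function is linear and stable prices are fully efficient, or the
worst-case loss is polynomial in $m$.
\end{abstract}

\section{Introduction}

Posting one price per good is the simplest way to run a market. It works best when
the prices leave nothing to ration, so that every buyer takes the bundle she likes
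most and no good is claimed twice. Such prices are called \emph{stable}, or
envy-free. A Walrasian equilibrium asks in addition that every good with a positive
price be sold. It maximizes welfare whenever it exists, but its existence is
guaranteed essentially only for gross substitutes~\cite{KC82,GS99}. Stable prices
always exist, because the seller may withhold the goods that cause conflicts. The
question is how much welfare she must give up by doing so.

We measure this loss by the \emph{stability gap} of a market: the optimal welfare
divided by the largest welfare of a stable outcome. We study two classes of
submodular valuations.
\begin{description}
\item[Budget-Additive] A buyer adds up her values for the individual items, up to a
cap. The cap limits her value, and her utility is quasilinear. This is one of the
simplest classes that is not contained in gross substitutes~\cite{LLN06}.
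\item[Concave-Additive] A buyer adds up weights of the individual items and applies
a concave function to the total, such as a cap, a square root, or $\log(1+x)$.
\end{description}

\noindent\textbf{Known Bounds on the Stability Gap.}
Feldman, Gravin and Lucier~\cite{FGL16} showed that the gap can be linear in the
number of items $m$ for XOS (fractionally subadditive) buyers, and asked which
families of valuations have a constant gap. In a follow-up paper~\cite{FGL15} they
proved a lower bound of $\Omega(\sqrt m)$ for two submodular buyers. They also gave
evidence that natural subclasses might behave better: for two budget-additive
buyers, the gap is at most $4$. They left open whether budget-additive markets with
more buyers have a constant gap~\cite[Section 5]{FGL15}. To our knowledge, no
superconstant lower bound was known for this class, and no upper bound better than
the factor $m$ that comes from selling a single item.

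\subsection{Summary of Contributions}

We consider markets with $m$ indivisible items and any number of buyers whose
valuations are known to the seller. Our bounds concern the existence of good stable
outcomes and use no complexity assumptions. Table~\ref{tab:results} compares them
with earlier work.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Valuations} & \textbf{Previous Bounds} & \textbf{Our Bounds}\\
\hline
Gross substitutes & $1$~\cite{KC82} & \\
\hline
Budget-additive, two buyers & at most $4$~\cite{FGL15} & \\
\hline
Budget-additive & at most $m$ & $\Omega((m/\log m)^{1/3})$, at most $12\sqrt m$\\
\hline
Concave-additive, any fixed & at most $m$ & $\Omega((m/\log m)^{1/3})$, at most $12\sqrt m$\\
continuous nonlinear function & & \\
\hline
Submodular & $\Omega(\sqrt m)$~\cite{FGL15} & \\
\hline
XOS & $\Theta(m)$~\cite{FGL16} & \\
\hline
\end{tabular}
\caption{Worst-case stability gap in markets with $m$ items.}
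\label{tab:results}
\end{table}

\subsubsection*{Exact Packing: A Polynomial Lower Bound}

Our main contribution is a negative answer to the question of~\cite{FGL15}.

\begin{informal}
There are markets with $m$ items and budget-additive buyers in which every stable
outcome has welfare $O((\log m/m)^{1/3})$ times the optimum.
\end{informal}

\noindent\emph{Scope of the Result:} The bound holds no matter which items the
seller withholds and how ties are broken. The gap remains superconstant when all
values are integers between $0$ and $m$. If we measure the gap in terms of the
largest number $d$ of items that a buyer needs, our construction gives
$\Omega(d/\log d)$, which is optimal up to the logarithm. The cap itself plays no
special role: in Section~\ref{sec:concave} we obtain the same polynomial bound for
every continuous concave function that is not linear.

\subsubsection*{Supply Thinning: A Sublinear Upper Bound}

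We show that every concave-additive market has a stability gap of at most
$12\sqrt m$, even if each buyer has her own concave function. This separates
budget-additive valuations from XOS valuations. The prices come from a fractional
market in which only a small fraction of each item is available. The two bounds
establish that the worst-case gap is polynomial and sublinear. We do not determine
its exponent, which lies between $1/3$ and $1/2$.

\subsection{Related Work}

The closest work is~\cite{FGL15}. Its submodular lower bound divides the items into
buckets. One buyer earns a small bonus from the single bucket in which she holds the
most items, and the other has unit demand within each bucket. We borrow this
conflict. In~\cite{FGL15} it is embedded by adding an arbitrary small perturbation
to a strictly concave function of cardinality, which preserves submodularity. A
budget-additive valuation has only $m+1$ parameters and allows no such
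perturbation. Our contribution is to enforce the choice of a single bucket through
the cap alone, in a way that survives the removal of most items.

Envy-free item pricing for revenue was introduced by Guruswami et
al.~\cite{GHKKKM05}. Cheung and Swamy~\cite{CS08} price items for single-minded
buyers using dual solutions of the configuration linear program with reduced
supplies, and our upper bound starts from the same idea. A single-minded buyer has
only one desired bundle, whereas we must choose compatible bundles among many. We
do this with the inductive argument behind the Lov\'asz Local Lemma~\cite{EL75}, as
applied to independent transversals by Alon~\cite{Alon88}; see~\cite{HSS11} for
related bounds on the resulting conditional distribution. Our last step lets an
indifferent buyer absorb unsold items, a device that also appears in the two-buyer
proof of~\cite{FGL15}.

Other relaxations of Walrasian equilibrium behave much better on the same markets.
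If the seller may bundle items before pricing them, half of the optimal welfare is
attainable for arbitrary valuations~\cite{FGL16}. If she may bundle but must sell
everything, budget-additive markets admit a logarithmic
approximation~\cite{DFTW15}, and a constant one in a uniform special
case~\cite{FL14}. If buyers arrive one at a time and choose among the remaining
items, item prices give a constant approximation for all XOS
valuations~\cite{FGL15b}. Our lower bound shows that, for budget-additive buyers,
withholding items cannot replace any of these relaxations.

\section{Model and Preliminaries}\label{sec:model}

A market consists of a set $\I$ of $m$ items, each in unit supply, and a finite set
$\N$ of buyers. Buyer $i$ has a monotone valuation
$v_i:2^{\I}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. For a vector $z$ indexed
by items, we write $z(S)=\sum_{j\in S}z_j$. An allocation $\vec S=(S_i)_{i\in\N}$
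consists of pairwise disjoint sets, and its welfare is $\sum_i v_i(S_i)$. We denote
the maximum welfare by $\OPT$ and assume that it is positive.

A valuation is \emph{budget-additive} if $v(S)=\min\{B,w(S)\}$ for a budget
$B\ge0$ and item values $w_j\ge 0$. It is \emph{concave-additive} if
$v(S)=\varphi(w(S))$ for weights $w_j\ge0$ and a nondecreasing concave function
$\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. Such a function is
subadditive. For a fixed $\varphi$, let $\V_\varphi$ be the class of all valuations
$S\mapsto a\,\varphi(w(S))$ with $a\ge0$ and $w\ge0$. The choice
$\varphi(x)=\min\{x,1\}$ gives the budget-additive valuations.

\subsection{Stable Outcomes}

The seller posts prices $p\in[0,\infty]^{\I}$. An infinite price withholds the
item, and can be replaced by any sufficiently large number. The utility of buyer
$i$ for a set $S$ is $v_i(S)-p(S)$, and a \emph{demand set} is a set that maximizes
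her utility.

\begin{definition}[\cite{FGL16,FGL15}]
An outcome $(p,\vec S)$ is \emph{stable} if $\vec S$ is an allocation and each
$S_i$ is a demand set of buyer $i$ at prices $p$. We write $\STAB$ for the maximum
welfare of a stable outcome, and call $\OPT/\STAB$ the \emph{stability gap}.
\end{definition}

\subsection{Two Elementary Facts}

\begin{claim}\label{clm:basic}
In every market, (i) every stable outcome satisfies $v_i(S_i)\ge p(S_i)$ for all
$i$, and (ii) $\STAB\ge v_i(\{j\})$ for every buyer $i$ and item $j$.
\end{claim}
\begin{proof}
Part (i) holds because the empty set has utility zero. For (ii), withhold all items
but $j$, set $p_j=\max_k v_k(\{j\})$, and give $j$ to a buyer who attains the
maximum.
\end{proof}

\begin{claim}\label{clm:pad}
Adding items that affect no buyer's value does not decrease the stability gap.
\end{claim}
\begin{proof}
The optimum is unchanged. Deleting the new items from a stable outcome preserves
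all values and does not increase any payment, so it gives a stable outcome of the
original market with the same welfare.
\end{proof}

\section{A Lower Bound via Exact Packing}\label{sec:lower}

This section proves our main result.

\begin{theorem}\label{thm:lower}
For all sufficiently large $m$, there is a market with $m$ items and
budget-additive buyers whose stability gap is $\Omega((m/\log m)^{1/3})$.
\end{theorem}

\subsubsection*{Challenges and Techniques}

Small budget-additive markets without a Walrasian equilibrium are easy to find, but
the seller can repair them by withholding an item or two. A large gap requires a
conflict that reappears in \emph{every} large set of items that she might try to
sell.

We begin with buyers who place a floor $c_j$ under the price of each item $j$ and
who account for most of the optimal welfare. Now consider a buyer with item values
$2c_j$ and budget $2$. At the floor prices, her utility for a set $S$ is
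$\min\{2,2c(S)\}-c(S)$. This is largest when $c(S)$ equals $1$ exactly, so she
solves a subset-sum problem. We divide the items into classes and let $c_j$ be the
reciprocal of a prime that depends on the class. The only exact solutions then use
items from a single class. Items within a class are interchangeable, so such a
solution survives until the class is almost entirely withheld.

We next give this buyer a tiny bonus for one block of items in each class. Whichever
class she chooses, she takes every attractively priced item of its bonus block. A
second buyer, who wants just one item of that block, is then left with nothing.

\subsection{The Market}

Fix an integer $R\ge2$, and let $K$ be the smallest integer such that $(K,2K]$
contains at least $R$ primes. Then $K\ge R$, and $K=O(R\log R)$ by the prime number
theorem. Fix distinct primes $q_1,\dots,q_R$ in this interval, and set
\[
Q=q_1q_2\cdots q_R,\qquad \beta=\frac{1}{4KQ}.
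\]
The market is described in Figure~\ref{fig:market}. It has $R^2K$ items, and every
item satisfies $\frac1{2K}\le c_j<\frac1K$.

\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Items.} There are $R$ disjoint \emph{classes} $C_1,\dots,C_R$. Class
$C_r$ is the union of $R$ disjoint \emph{blocks} $C_{r,1},\dots,C_{r,R}$ of $K$ items
each. Every item $j\in C_r$ has \emph{size} $c_j=1/q_r$.

\medskip\noindent\textbf{Buyers.}
\begin{enumerate}
\item Each item $j$ has two \emph{anchors}. An anchor has value $c_j$ for any set
containing $j$, and value $0$ for all other sets.
\item For each $t\in[R]$ there is a \emph{collector} $t$ with budget $2+K\beta$. Her
value for item $j$ is $2c_j+\beta$ if $j\in C_{1,t}\cup\dots\cup C_{R,t}$, and $2c_j$
otherwise.
\item For each $r,t\in[R]$ there is a \emph{spoiler} $(r,t)$ with budget
$1/q_r+\beta$. Her value is $1/q_r+\beta$ for each item of $C_{r,t}$, and $0$ for all
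other items.
\end{enumerate}
\end{framed}
\caption{A budget-additive market with stability gap at least $R/12$.}
\label{fig:market}
\end{figure}

\subsubsection*{Proof of Theorem~\ref{thm:lower}}

The proof has three steps.
\begin{enumerate}
\item We show that the sets of total size $1$ lie within single classes, and that
collectors prefer these sets.
\item We show that in a stable outcome each class has fewer than $q_r$ items priced
at their floor. Otherwise some collector and some spoiler demand a common item.
\item It follows that the anchors receive little. The other buyers have small
budgets, so the total welfare is small.
\end{enumerate}

\subsubsection*{Properties of the Valuations}

Call a set $S$ \emph{exact} if $c(S)=1$.

\begin{lemma}\label{lem:exact}
A set is exact if and only if it consists of $q_r$ items of $C_r$ for some $r$.
Every other set satisfies $|c(S)-1|\ge1/Q$.
\end{lemma}
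\begin{proof}
Let $n_r=|S\cap C_r|$. The number $Q\,c(S)=\sum_r n_rQ/q_r$ is an integer, which
gives the second statement. Suppose that it equals $Q$. Reducing modulo $q_r$ shows
that $q_r$ divides $n_rQ/q_r$, and hence $q_r$ divides $n_r$. The numbers $n_r/q_r$
are thus nonnegative integers that sum to $1$, so one of them is $1$ and the rest are
$0$. The converse is immediate.
\end{proof}

We isolate the properties of collectors and spoilers that the argument needs, so
that we can reuse it in Section~\ref{sec:concave}. Let $n_t(S)$ be the number of
items of $S$ in $C_{1,t}\cup\dots\cup C_{R,t}$. By Lemma~\ref{lem:exact}, we have
$n_t(S)\le K$ for exact $S$.

\begin{definition}\label{def:blocking}
Consider a market with the items and anchors of Figure~\ref{fig:market}, a collector
for each $t$, and a spoiler for each $(r,t)$. It has the \emph{blocking property} if
there are numbers $\beta>0$ and $\gamma$, and a function $b$ on $\{0,\dots,K\}$, such
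that the following hold.
\begin{enumerate}
\item[(a)] $b(0)=0$, $b(n+1)-b(n)\ge\beta$ for $0\le n<K$, and $b(K)<(K+1)\beta$.
\item[(b)] The valuation $v$ of collector $t$ satisfies
$v(S)-c(S)=\gamma+b(n_t(S))$ if $S$ is exact, and $v(S)-c(S)\le\gamma$ otherwise.
\item[(c)] The valuation $v$ of spoiler $(r,t)$ satisfies $v(\{j\})=c_j+\beta$ for
$j\in C_{r,t}$, and $v(S)\le c(S\cap C_{r,t})+\beta$ for all $S$. Moreover, $v(S)=0$
if $S\cap C_{r,t}=\emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:hasblocking}
The market of Figure~\ref{fig:market} has the blocking property with $\gamma=1$ and
$b(n)=n\beta$.
\end{lemma}
\begin{proof}
Parts (a) and (c) are immediate. For (b), let $v$ be the valuation of collector $t$.
If $S$ is exact, its item values sum to $2+n_t(S)\beta$. This does not exceed the
budget, so $v(S)-c(S)=1+n_t(S)\beta$. Otherwise Lemma~\ref{lem:exact} leaves two
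cases. If $c(S)\ge1+1/Q$, then
\[
v(S)-c(S)\le 2+K\beta-1-\frac1Q=1-\frac{3}{4Q}.
\]
If $c(S)\le1-1/Q$, then $|S|\le 2K\,c(S)<2K$, and so
\[
v(S)-c(S)\le c(S)+|S|\beta\le 1-\frac1Q+2K\beta=1-\frac1{2Q}.\qedhere
\]
\end{proof}

\subsubsection*{Structure of Stable Outcomes}

Fix a stable outcome in a market with the blocking property, and call $y_j=p_j-c_j$
the \emph{surcharge} on item $j$.

\begin{claim}\label{clm:floor}
All surcharges are nonnegative. The total value of the anchors is at most
$\sum_{j:\,y_j=0}c_j$.
\end{claim}
\begin{proof}
If $p_j<c_j$, then every demand set of either anchor of $j$ contains $j$, which
contradicts stability. An anchor of $j$ has positive value only if she receives $j$.
In that case $p_j\le c_j$ by Claim~\ref{clm:basic}(i), and so $y_j=0$.
\end{proof}

\begin{lemma}\label{lem:key}
Each class $C_r$ contains fewer than $q_r$ items with surcharge zero.
\end{lemma}
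\begin{proof}
Suppose that $S^\circ\subseteq C_r$ consists of $q_r$ items with surcharge zero.
Choose $t$ such that $S^\circ$ meets $C_{r,t}$. The set $S^\circ$ is exact, so by (a)
and (b) it gives collector $t$ a utility of at least $\gamma+\beta$.

Let $S$ be the set allocated to collector $t$. Her utility $v(S)-c(S)-y(S)$ is at
least $\gamma+\beta$, and $y(S)\ge0$. By (b), the set $S$ is exact. It therefore
consists of $q_s$ items of some class $C_s$, where $s$ may differ from $r$. Define
\[
n=|S\cap C_{s,t}|,\qquad D=\{j\in C_{s,t}: y_j<\beta\}.
\]

\emph{The set $D$ is nonempty.} Part (a) gives $b(n)\le b(K)-(K-n)\beta<(n+1)\beta$.
If $D$ were empty, then $y(S)\ge n\beta$, and the collector's utility would be at most
$\gamma+b(n)-n\beta<\gamma+\beta$.

\emph{The collector receives all of $D$.} Suppose that $j\in D\setminus S$, so that
$n<K$. Since $|S|=q_s>K$, there is an item $j'\in S\setminus C_{s,t}$. Replacing $j'$
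by $j$ gives another exact set and changes her utility by
\[
b(n+1)-b(n)-y_j+y_{j'}\ \ge\ \beta-y_j\ >\ 0.
\]
This contradicts the fact that $S$ is a demand set.

\emph{Spoiler $(s,t)$ receives an item of $D$.} By (c), any single item of $D$ gives
her positive utility, so her allocated set $S'$ has positive utility as well. Hence
$S'$ meets $C_{s,t}$, and her utility is at most $\beta-y(S'\cap C_{s,t})$. It follows
that every item of $S'\cap C_{s,t}$ lies in $D$.

The sets $S$ and $S'$ therefore intersect, which is a contradiction.
\end{proof}

\subsubsection*{Completing the Proof}

Consider any stable outcome of the market in Figure~\ref{fig:market}. By
Claim~\ref{clm:floor} and Lemma~\ref{lem:key}, the anchors have total value at most
$\sum_r(q_r-1)/q_r<R$. Each of the $R$ collectors has a budget of at most $3$. Each of
the $R^2$ spoilers has a budget of at most $2/K\le2/R$. Hence $\STAB\le6R$.

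Giving every item to one of its anchors shows that
$\OPT\ge c(\I)\ge R^2K/(2K)=R^2/2$. The stability gap is thus at least $R/12$. The
market has $R^2K=O(R^3\log R)$ items. Given a large $m$, we can therefore choose
$R=\Omega((m/\log m)^{1/3})$ with $R^2K\le m$, and add worthless items using
Claim~\ref{clm:pad}. \hfill$\qed$

\subsection{Consequences of the Construction}

The bonus $\beta$ is exponentially small in $R$. A smaller choice of $R$ shows that
the gap is unbounded even without such precise values. We can also bound the gap in
terms of the number of buyers.

\begin{corollary}\label{cor:variants}
There are budget-additive markets with $m$ items, in which all values and budgets are
integers in $[0,m]$, whose stability gap is $\Omega(\log m/\log\log m)$. There are
also budget-additive markets with $N$ buyers whose stability gap is $\Omega(\sqrt N)$.
\end{corollary}
\begin{proof}
Multiply all values and budgets by $4KQ$. They become integers of size at most
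$9KQ\le9K(2K)^R=2^{O(R\log R)}$. For the first statement, take $R$ to be a small
constant multiple of $\log m/\log\log m$ and add worthless items.

For the second, replace all anchors by two additive buyers with valuation $c(\cdot)$.
Each of them demands every item with $p_j<c_j$ and no item with $p_j>c_j$. Thus
Claim~\ref{clm:floor} still holds, and so does the rest of the proof. The market now
has $R^2+R+2$ buyers, and further buyers with zero valuations change nothing.
\end{proof}

\section{An Upper Bound via Supply Thinning}\label{sec:upper}

We now show that concave-additive markets always have a stable outcome that is much
better, in the worst case, than selling one item.

\begin{theorem}\label{thm:upper}
Every market with $m$ items and concave-additive buyers satisfies
$\OPT\le12\sqrt m\cdot\STAB$. The buyers may have different concave functions.
\end{theorem}

The proof uses the configuration linear program in which only a fraction
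$\kappa\in(0,1]$ of each item is available:
\begin{equation}\label{eq:lp}
\begin{aligned}
\max\ \sum_{i,S}x_{i,S}\,v_i(S)\quad\text{subject to}\quad
&\sum_{S\subseteq\I}x_{i,S}=1 &&\text{for all } i\in\N,\\
&\sum_{i}\sum_{S\ni j}x_{i,S}\le\kappa &&\text{for all } j\in\I,\qquad x\ge0.
\end{aligned}
\end{equation}
Its dual prices spread each buyer's demand over many sets. Most of these sets are
small, and we can choose small sets without conflicts. The large sets may carry much
of the fractional welfare, and we handle them separately using concavity.

\subsection{General Claims}

The first two claims hold for arbitrary valuations.

\begin{claim}\label{clm:lp}
Let $x$ be an optimal solution of~\eqref{eq:lp}. Its value is at least
$\kappa\cdot\OPT$. There are finite prices $p\ge0$ at which $S$ is a demand set of
buyer $i$ whenever $x_{i,S}>0$.
\end{claim}
\begin{proof}
Giving each buyer her bundle in an optimal allocation with weight $\kappa$, and the
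empty set with weight $1-\kappa$, is feasible. The dual program minimizes
$\sum_iu_i+\kappa\, p(\I)$ subject to $p\ge0$ and $u_i\ge v_i(S)-p(S)$ for all $i$ and
$S$. At a dual optimum, complementary slackness gives $u_i=v_i(S)-p(S)$ whenever
$x_{i,S}>0$.
\end{proof}

The next claim is a form of the local lemma~\cite{EL75,Alon88}. We include the proof
because we need a lower bound on the conditional marginals.

\begin{claim}\label{clm:select}
Let $d\ge1$, and let $(X_i)_{i\in\N}$ be independent random subsets of $\I$, each of
cardinality at most $d$. Suppose that $\sum_i\Pr[j\in X_i]\le\frac1{4d}$ for every item
$j$. Let $E$ be the event that the sets are pairwise disjoint. Then $\Pr[E]>0$, and for
all $i$ and $S$,
\[
\Pr[X_i=S\mid E]\ \ge\ \tfrac12\Pr[X_i=S].
\]
\end{claim}
\begin{proof}
For $U\subseteq\N$, let $E_U$ be the event that the sets $(X_k)_{k\in U}$ are pairwise
disjoint, and let $Z(U)=\Pr[E_U]$. We prove by induction on $|U|$ that every fixed set
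$S$ with $|S|\le d$ satisfies
\begin{equation}\label{eq:avoid}
\Pr[E_U\text{ and }X_k\cap S=\emptyset\text{ for all }k\in U]\ \ge\ Z(U)/2.
\end{equation}
For $i\notin U$, averaging~\eqref{eq:avoid} over $S=X_i$ gives
$Z(U\cup\{i\})\ge Z(U)/2$.

The case $U=\emptyset$ is trivial. For nonempty $U$, the induction hypothesis gives
$Z(U\setminus\{k\})\le2Z(U)$ for each $k\in U$. Since $X_k$ is independent of
$E_{U\setminus\{k\}}$, we have
\begin{align*}
\Pr[E_U\text{ and }X_k\cap S\ne\emptyset\text{ for some }k\in U]
&\le\sum_{k\in U}\Pr[X_k\cap S\ne\emptyset]\;Z(U\setminus\{k\})\\
&\le2Z(U)\sum_{j\in S}\sum_{k\in U}\Pr[j\in X_k]\ \le\ Z(U)/2.
\end{align*}
This proves~\eqref{eq:avoid}, and hence $\Pr[E]\ge2^{-|\N|}$. Finally,
applying~\eqref{eq:avoid} with $U=\N\setminus\{i\}$ gives
\[
\Pr[X_i=S\text{ and }E]\ \ge\ \tfrac12\Pr[X_i=S]\,Z(\N\setminus\{i\})
\ \ge\ \tfrac12\Pr[X_i=S]\Pr[E].\qedhere
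\]
\end{proof}

\subsection{Lemmas for Concave-Additive Buyers}

If a concave-additive buyer is indifferent between a light bundle and a heavy one,
then she is also willing to extend the light bundle by parts of the heavy one.

\begin{lemma}\label{lem:exchange}
Let $v(\cdot)=\varphi(w(\cdot))$ be concave-additive, and let $S$ and $T$ be demand sets
at prices $p$. If $A\subseteq T\setminus S$ and $w(S)+w(A)\le w(T)$, then $S\cup A$ is a
demand set and $v(S\cup A)=v(S)+p(A)$.
\end{lemma}
\begin{proof}
We have $w(S)\le w(T\setminus A)$, so concavity gives
\[
v(S\cup A)-v(S)\ \ge\ v(T)-v(T\setminus A).
\]
The right side is at least $p(A)$ because $T$ is a demand set. The left side is at most
$p(A)$ because $S$ is a demand set. Both are therefore equal to $p(A)$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $(p,\vec S)$ be a stable outcome, and let $T$ be any demand set at prices $p$ of a
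concave-additive buyer $i$. Then $v_i(T)\le2\cdot\STAB$.
\end{lemma}
\begin{proof}
Write $v_i(\cdot)=\varphi(w(\cdot))$ and $S=S_i$. If $w(S)\ge w(T)$, then
$v_i(T)\le v_i(S)\le\STAB$. Otherwise, let $A\subseteq T\setminus S$ be inclusion-maximal
subject to $w(S)+w(A)\le w(T)$. Let $A'$ consist of the items of $A$ that $\vec S$ leaves
unallocated.

Give buyer $i$ the set $S\cup A'$ in place of $S$. By Lemma~\ref{lem:exchange}, the
outcome remains stable and her value becomes $v_i(S)+p(A')$. The items of $A\setminus A'$
belong to other buyers, whose total value is at least $p(A\setminus A')$ by
Claim~\ref{clm:basic}(i). Applying Lemma~\ref{lem:exchange} to $A$, we obtain
\[
\STAB\ \ge\ v_i(S)+p(A)\ =\ v_i(S\cup A).
\]
If $A=T\setminus S$, then $v_i(T)\le v_i(S\cup A)$ and we are done. Otherwise, take
$j\in T\setminus(S\cup A)$. By maximality, $w(S\cup A)+w_j>w(T)$. Since $\varphi$ is
nondecreasing and subadditive, Claim~\ref{clm:basic}(ii) gives
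\[
v_i(T)\ \le\ v_i(S\cup A)+v_i(\{j\})\ \le\ 2\cdot\STAB.\qedhere
\]
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:upper}}

Set $\kappa=1/(5\sqrt m)$, and take $x$ and $p$ from Claim~\ref{clm:lp}. Call a set
\emph{small} if it has at most $\sqrt m$ items, and \emph{large} otherwise. Let $V_s$ and
$V_\ell$ be the contributions of small and large sets to the value of $x$. Summing the
supply constraints gives $\sum_{i,S}|S|\,x_{i,S}\le\kappa m$, and so
\begin{equation}\label{eq:largemass}
\sum_i\sum_{S\text{ large}}x_{i,S}\ \le\ \kappa\sqrt m\ =\ \frac15.
\end{equation}

In particular, each buyer $i$ has weight $\sigma_i\in[4/5,1]$ on small sets.
Independently for each $i$, let $X_i$ equal the small set $S$ with probability
$x_{i,S}/\sigma_i$. For every item $j$,
\[
\sum_i\Pr[j\in X_i]\ \le\ \frac54\,\kappa\ =\ \frac1{4\sqrt m}.
\]
Thus Claim~\ref{clm:select} applies with $d=\sqrt m$. Conditioned on the event that the
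sets are disjoint, $(p,(X_i)_{i\in\N})$ is a stable outcome, and its expected welfare is
at least $V_s/2$. Hence $V_s\le2\cdot\STAB$.

We have also shown that the prices $p$ support a stable outcome. By
Lemma~\ref{lem:large}, every set $T$ with $x_{i,T}>0$ satisfies $v_i(T)\le2\cdot\STAB$.
Together with~\eqref{eq:largemass}, this gives $V_\ell\le\frac25\STAB$. Therefore
\[
\frac{\OPT}{5\sqrt m}\ \le\ V_s+V_\ell\ \le\ \frac{12}{5}\,\STAB,
\]
as required. \hfill$\qed$

\subsection{Dependence on the Size of Demanded Bundles}

A valuation is \emph{$d$-demand} if every set $S$ has a subset $T$ with $|T|\le d$ and
$v(T)=v(S)$. In terms of this parameter, our lower and upper bounds nearly coincide.

\begin{corollary}\label{cor:demand}
The worst-case stability gap of markets with budget-additive $d$-demand buyers is
$\Omega(d/\log d)$ and at most $8d$.
\end{corollary}
\begin{proof}
In Figure~\ref{fig:market}, anchors and spoilers are $1$-demand. A collector values every
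item at $1/K$ or more and has a budget of at most $3$, so she is $3K$-demand. Since
$K=O(R\log R)$, for large $d$ we can choose $R=\Omega(d/\log d)$ with $3K\le d$.

For the upper bound, set $\kappa=1/(4d)$. Replacing each set by an equally valuable subset
of at most $d$ items turns any optimal solution of~\eqref{eq:lp} into one supported on
such sets. Claims~\ref{clm:lp} and~\ref{clm:select} then give a stable outcome with
welfare at least $\kappa\cdot\OPT/2$.
\end{proof}

\section{Exact Packing Applied to General Concave Functions}\label{sec:concave}

One might suspect that Theorem~\ref{thm:lower} depends on the sharp corner at the budget,
and that smoothly diminishing returns would be better behaved. In fact, the collectors
need only have a unique favorite total size at the floor prices. Every continuous
nonlinear concave function provides one.

\begin{theorem}\label{thm:dichotomy}
Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with
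$\varphi(0)=0$. Consider markets with $m$ items in which all valuations belong to
$\V_\varphi$.
\begin{enumerate}
\item If $\varphi$ is linear, every such market has stability gap $1$.
\item Otherwise, the worst-case stability gap is $\Omega((m/\log m)^{1/3})$ and at most
$12\sqrt m$. The constant in the lower bound depends only on $\varphi$.
\end{enumerate}
\end{theorem}

The lower bound uses the same items as before, and we choose collectors and spoilers from
$\V_\varphi$ that have the blocking property. The details are in
Appendix~\ref{app:concave}. The continuity assumption is needed. If $\varphi(x)=1$ for all
$x>0$, then all valuations in $\V_\varphi$ are unit-demand, and a Walrasian equilibrium
exists.

\section{Conclusion and Open Questions}

We have shown that the constant-factor guarantee for two budget-additive buyers does not
extend to larger markets. Once a floor is placed under the prices, a single cap is enough
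to make a buyer choose among mutually exclusive groups of items. The resulting conflicts
persist until almost all of the welfare has been lost. The same is true for any other
continuous nonlinear concave function of an additive weight. On the positive side,
concavity limits the loss to $O(\sqrt m)$, which is not the case for XOS valuations.

The main remaining question is the exponent of the gap, which we have placed between $1/3$
and $1/2$. Our construction also uses a growing number of buyers, and we do not know
whether the gap is bounded for every fixed number of budget-additive buyers, or even for
three. Finally, for polynomially bounded integer values our lower bound is only
$\Omega(\log m/\log\log m)$. It would be interesting to know whether a polynomial gap
requires values of high precision.

\appendix

\section{Proof of Theorem~\ref{thm:dichotomy}}\label{app:concave}

If $\varphi$ is linear, all valuations are additive. Selling each item to a buyer who values
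it most, at her value, is then stable and optimal. The upper bound in the second part is
Theorem~\ref{thm:upper}. It remains to prove the lower bound for nonlinear $\varphi$.

\subsubsection*{Normalization}

The right derivative of $\varphi$ on $(0,\infty)$ is nonnegative and nonincreasing. It is not
constant, because $\varphi$ is continuous and nonlinear. Choose $\rho>0$ strictly between its
infimum and its supremum, and different from the slope of every interval on which $\varphi$ is
affine. This is possible because there are only countably many such slopes.

The function $\varphi(x)-\rho x$ increases near $0$ and tends to $-\infty$. It therefore
attains its maximum at some $x^*>0$, and the maximizer is unique by the choice of $\rho$.
Replacing $\varphi(x)$ by $\varphi(x^*x)/(\rho x^*)$ does not change the class $\V_\varphi$.
We may thus assume that
\[
h(x):=\varphi(x)-x
\]
has its unique maximum at $x=1$ and tends to $-\infty$. In particular, $h(1)>h(0)=0$. Let
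$\sigma$ be the left derivative of $\varphi$ at $1$, so that $1\le\sigma<\infty$. Let
$L=\max\{x:h(x)\ge-1\}$. Both numbers depend only on $\varphi$.

\subsubsection*{The Market}

Take the items and anchors of Figure~\ref{fig:market}. An anchor of $j$ belongs to
$\V_\varphi$: put weight $1$ on $j$ and weight $0$ elsewhere, and take $a=c_j/\varphi(1)$. Let
$\eta\in(0,1/K)$ be a small number, and set $\beta=\sigma\eta$. Collector $t$ has the valuation
\[
v(S)=\varphi\bigl((1-K\eta)\,c(S)+\eta\, n_t(S)\bigr).
\]
Spoiler $(r,t)$ has the valuation
\[
v(S)=a_r\,\varphi(|S\cap C_{r,t}|),\qquad\text{where } a_r=\frac{1/q_r+\beta}{\varphi(1)}.
\]
All of these belong to $\V_\varphi$. We keep $R$ fixed and take $\eta$ small enough to satisfy
the finitely many requirements below.

\begin{lemma}
For sufficiently small $\eta$, this market has the blocking property with
\[
\gamma=\varphi(1-K\eta)-1,\qquad b(n)=\varphi(1-K\eta+n\eta)-\varphi(1-K\eta).
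\]
\end{lemma}
\begin{proof}
For (a), clearly $b(0)=0$. Each difference $b(n+1)-b(n)$ is the increase of $\varphi$ over an
interval of length $\eta$ inside $(0,1]$. By concavity it is at least $\sigma\eta=\beta$. As
$\eta\to0$, we have $b(K)=\varphi(1)-\varphi(1-K\eta)=K\sigma\eta+o(\eta)$, so $b(K)<(K+1)\beta$
for small $\eta$.

For (b), the formula for exact sets follows by substituting $c(S)=1$. If $S$ is not exact, then
as $\eta\to0$ the quantity $v(S)-c(S)$ tends to $h(c(S))<h(1)$, while $\gamma$ tends to $h(1)$.
There are finitely many sets, so for small $\eta$ all of the non-exact ones satisfy
$v(S)-c(S)\le\gamma$.

For (c), a single item of the block has value $1/q_r+\beta$, and a set that misses the block has
value $0$. Since $\varphi(1)>1$, we have $a_r\le1/q_r$ for small $\eta$. Suppose that $S$ contains
$n\ge1$ items of the block. The inequality $h(n)\le h(1)$ gives $\varphi(n)\le\varphi(1)+n-1$,
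and so
\[
v(S)\ \le\ a_r\varphi(1)+a_r(n-1)\ \le\ \frac{n}{q_r}+\beta\ =\ c(S\cap C_{r,t})+\beta.\qedhere
\]
\end{proof}

\subsubsection*{Bounding the Welfare}

Fix a stable outcome. By Claim~\ref{clm:floor} and Lemma~\ref{lem:key}, the anchors have total
value less than $R$. By Claims~\ref{clm:basic}(i) and~\ref{clm:floor}, every buyer's set $S$
satisfies $v(S)\ge p(S)\ge c(S)$.

For small $\eta$, a collector's valuation satisfies $v(S)\le\varphi(c(S))+1$ for all $S$. Her
allocated set therefore has $h(c(S))\ge-1$. Hence $c(S)\le L$, and her value is at most
$\varphi(L)+1$.

If spoiler $(r,t)$ receives $n$ items of her block, then
$n/q_r\le a_r\varphi(n)\le\varphi(n)/q_r$. Hence $h(n)\ge0$ and $n\le L$. Her value is at most
$\varphi(L)/q_r\le\varphi(L)/R$.

Summing over the $R$ collectors and $R^2$ spoilers, we get
\[
\STAB\ \le\ R+R\,(\varphi(L)+1)+R\,\varphi(L)\ =\ 2R\,(\varphi(L)+1).
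\]
As before, $\OPT\ge R^2/2$, so the stability gap is at least $R/(4\varphi(L)+4)$. Choosing $R$ and
adding worthless items as in the proof of Theorem~\ref{thm:lower} completes the proof.
\hfill$\qed$

\end{document}
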